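\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{plain}
\newcommand{\thmname}{}
\newtheorem*{namedthm}{\thmname}
\newenvironment{namedtheorem}[1]{\renewcommand{\thmname}{#1}\begin{namedthm}}{\end{namedthm}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\PP}{\mathbb P}
\newcommand{\Uir}{U_{0,r}}

\begin{document}

\title{Local point stabilizers in doubly transitive\\ groups of finite Morley rank}
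\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Cherlin and Zilber conjectured that every infinite simple group of finite Morley rank is an algebraic group over an algebraically closed field. This is a theorem for groups with an infinite elementary abelian 2-subgroup \cite{ABC}, and is open in general; see \cite{Te26}. It is open even for groups with a definable doubly transitive action. There the expected answer is short: by Knop's theorem \cite{Kn83}, a doubly transitive simple algebraic group is $\PGL_{m+1}(K)$ acting on projective $m$-space. The stabilizer of a point in this action is \emph{local}, meaning that it has a nontrivial abelian normal subgroup. Our subject is the problem of recovering the projective space from such a subgroup.

Published work on doubly transitive groups of finite Morley rank concentrates on hypotheses which lead to $\AGL_1(K)$ or $\PGL_2(K)$. It covers sharply 2-transitive and Zassenhaus groups \cite[Ch.~11]{BN}, \cite{ABW,CT23}, and Moufang sets \cite{DMT08,Wi11,Wi14}. The larger projective groups have been recognized from high generic transitivity instead. Alt\i nel and Wiscons did this for $\PGL_3(K)$ \cite{AW18}, and Karhum\"aki and Ramsey did it in all dimensions for actions definable in an algebraically closed field \cite{KR26}. For finite groups, the whole series is characterized by the following result.

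\begin{namedtheorem}{O'Nan's Theorem \cite{ON72}}
Let $G$ be a finite doubly transitive group. Suppose that a point stabilizer has an abelian normal subgroup which is not semiregular on the remaining points. Then $\PSL_{m+1}(q)\le G\le \mathrm{P\Gamma L}_{m+1}(q)$, acting on a projective space.
\end{namedtheorem}

We prove this theorem for groups of finite Morley rank, and allow the subgroup to be nilpotent when it meets its conjugates trivially.

\begin{namedtheorem}{Theorem \ref{main}}
Let $G$ be a doubly transitive group of finite Morley rank on an infinite set $X$, and let $U$ be a definable nilpotent normal subgroup of a point stabilizer $G_x$. Suppose that $U$ is abelian, or that $U\cap U^g=1$ for $g\notin G_x$. If $U$ is not semiregular on $X\setminus\{x\}$, then $G$ is $\PGL_{m+1}(K)$ acting on $\PP^m(K)$, with $K$ a definable algebraically closed field and $m\ge2$.
\end{namedtheorem}

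Thus the algebraicity conjecture holds for these groups. Nothing is assumed about involutions, simple sections, bad fields, or the size of the rank, and the proof does not use \cite{ABC}.

The method comes from Burdges' adaptation of the Bender method \cite{Bu07}, which in turn develops a lemma of Jaligot \cite[Lemma 3.11]{CJ04}. Burdges studies two Borel subgroups by splitting the nilpotent subgroups of their intersection according to ``primes'', including torsion-free ones, and then locating the normalizers of the pieces. Two pieces belonging to the same prime act nilpotently on one another, and this forces normalizers to grow. Point stabilizers in a doubly transitive group need not be solvable. However, their pairwise intersections are all conjugate, so each intersection is maximal and the same primes occur on both sides. This is enough to run the argument (Lemmas \ref{bender} and \ref{quadratic}). The plan of \S\ref{sec:abelian}, which is to prove a trivial intersection property, compute centralizers, and take fixed point sets as lines, is due to O'Nan \cite{ON72,ON75}.

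The same method applies to solvable point stabilizers, which were studied in the finite case by Holt \cite{Ho77}.

\begin{namedtheorem}{Theorem \ref{solvable}}
Let $G$ be a connected doubly transitive group of finite Morley rank on an infinite set, with point stabilizer $B$. Suppose that $B^\circ$ is solvable. Then one of the following holds.
\begin{enumerate}
\item $G$ is $\PGL_2(K)$ acting on $\PP^1(K)$, with $K$ algebraically closed.
\item $G$ is $\AGL_1(K)$ acting on $K$, with $K$ algebraically closed.
\item $B$ is connected, the Sylow $2$-subgroups of $G$ are isomorphic to $\mathbb Z(2^\infty)$, and every involution fixes exactly one point.
\end{enumerate}
\end{namedtheorem}

The closest earlier results assume that $G$ is sharply 2-transitive \cite{ABW}, or that $B$ splits over a subgroup regular on the remaining points \cite{Wi11,Wi14}. We assume neither. This second theorem is a complete classification when $G$ contains a four-group, but not in general. A nonsplit sharply 2-transitive group with a solvable point stabilizer would fall under the third case, and we do not rule out such groups.

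Section \ref{sec:background} collects the background and proves the fixed point lemma on which the method rests. Section \ref{sec:fitting} treats intersections of nilpotent normal subgroups of two stabilizers, and reduces Theorem \ref{main} to the abelian case. Section \ref{sec:abelian} builds the projective space, and Section \ref{sec:conclusions} identifies the group. Section \ref{sec:solvable} deals with solvable stabilizers.

\section{Background}\label{sec:background}

\subsection{Permutation groups}

Our general reference is \cite{BN}. A \emph{permutation group of finite Morley rank} is a faithful definable action in a structure of finite Morley rank. As usual, we may take this structure to be saturated. Groups act on the right, $[a,b]=a^{-1}a^b$, and $d(Y)$ is the smallest definable subgroup containing $Y$.

Comparison of rank and degree gives the following substitute for counting. We often use it without comment.

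\begin{fact}\label{pigeon}
An injective definable homomorphism between two definably isomorphic groups of finite Morley rank is surjective. In particular, an inclusion between conjugate definable subgroups is an equality.
\end{fact}

\begin{lemma}\label{component}
Let $G$ be a doubly transitive group of finite Morley rank on an infinite set $X$. Then $G^\circ$ is doubly transitive. If a definable subgroup $U\le G_x$ is transitive on $X\setminus\{x\}$, then so is $U^\circ$.
\end{lemma}

\begin{proof}
The nontrivial normal subgroup $G^\circ$ is transitive, so $X$ has degree one. Hence $X\setminus\{x\}$ and the set of pairs of distinct points have degree one. On these sets $U^\circ$ and $G^\circ$, respectively, have finitely many orbits, all of full rank. So each has one orbit.
\end{proof}

\begin{fact}[{\cite[Ch.~8 and Theorem 9.1]{BN}}]\label{fields}
In a structure of finite Morley rank, the following hold.
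\begin{enumerate}
\item An infinite definable division ring is an algebraically closed field.
\item A definable group of automorphisms of an infinite field is trivial.
\item If an abelian group $H$ acts definably and faithfully on an infinite abelian group $V$, and is transitive on its nontrivial elements, then $V\cong K_+$ and $H\cong K^\times$ for a definable field $K$, with the natural action.
\end{enumerate}
\end{fact}

\subsection{Unipotent groups}

We recall the torsion-free primes of \cite{Bu04,Bu06}. A definable connected abelian group $A$ is \emph{indecomposable} if it has a unique maximal proper definable connected subgroup $J(A)$. The group $\Uir(M)$ is generated by the indecomposable subgroups $A\le M$ for which $A/J(A)$ is torsion free of rank $r$. We call $M$ a $\Uir$-group if $\Uir(M)=M$.

\begin{fact}[{\cite{Bu06}; see \cite[\S1.1]{Bu07}}]\label{unipotence}
For groups of finite Morley rank, the following hold.
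\begin{enumerate}
\item A torsion-free nilpotent group $M$ is the product of the groups $\Uir(M)$.
\item If $V$ is nilpotent and $\Uir(V)\ne1$, then $\Uir(Z(V))\ne1$.
\item If $V$ is a normal nilpotent $\Uir$-subgroup of $VM$, and $M$ is a nilpotent $U_{0,s}$-group with $s\ge r$, then $VM$ is nilpotent.
\end{enumerate}
\end{fact}

We single out one prime of each nilpotent group.

\begin{definition}
Let $M\neq1$ be a nilpotent group of finite Morley rank. If $M$ has torsion, let $p$ be the least prime order of an element, and let $M^*$ be the definable hull of the group of $p$-elements. If $M$ is torsion free, let $M^*=\Uir(M)$, with $r$ maximal subject to $\Uir(M)\ne1$.
\end{definition}

Then $M^*\ne1$. If $M_1$ and $M_2$ are conjugate and $M_1^*\le M_2$, then $M_1^*\le M_2^*$, and so $M_1^*=M_2^*$.

\begin{lemma}\label{fixedpoint}
Let $M\ne1$ and $V$ be nilpotent groups of finite Morley rank, with $M$ acting definably on $V$. Suppose that $M$ is definably isomorphic to a subgroup of $V$. Then $M^*$ centralizes a nontrivial element of $Z(V)$.
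\end{lemma}

\begin{proof}
Suppose first that $M^*=d(P)$, where $P$ is the group of $p$-elements of $M$. As $V$ is nilpotent and has $p$-torsion, the group $\Omega=\{v\in Z(V): v^p=1\}$ is nontrivial. The group $P$ is locally finite. By the descending chain condition, $C_\Omega(M^*)=C_\Omega(P)=C_\Omega(P_0)$ for a finite $p$-group $P_0\le P$. This last group is nontrivial.

Now suppose that $M^*=\Uir(M)$. Then $\Uir(V)\ne1$, so $\Omega=\Uir(Z(V))$ is nontrivial by Fact \ref{unipotence}(2). The group $\Omega\rtimes M^*$ is nilpotent by Fact \ref{unipotence}(3). So its center meets $\Omega$ nontrivially.
\end{proof}

\subsection{Involutions}

The remaining facts are needed only in \S\ref{sec:solvable}. A \emph{2-torus} is a divisible abelian 2-group. A group has \emph{$2^\perp$ type} if it has no infinite elementary abelian 2-subgroup. Torsion lifts from definable quotients, and Sylow 2-subgroups map onto Sylow 2-subgroups \cite{PW00}. So $2^\perp$ type passes to definable sections, as does the absence of involutions.

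\begin{fact}\label{tori}
Let $G$ be a group of finite Morley rank and $2^\perp$ type.
\begin{enumerate}
\item The Sylow $2$-subgroups of $G$ are conjugate, and each is a finite extension of a maximal $2$-torus. For any $2$-torus $S$, the group $N_G(S)/C^\circ_G(S)$ is finite \cite[Theorems 10.11 and 6.16]{BN}.
\item If $G$ is connected, then each involution lies in a $2$-torus \cite{BBC}, \cite[Theorem 3]{BC09}.
\item If $G$ is connected and $a\in G$ is generic, then there is a maximal $2$-torus $S$ with $S\le d(a)$ and $a\in C_G^\circ(S)$ \cite{Ch05}, \cite[Theorem 1]{BC09}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Ch.~9]{BN}; see \cite[\S1.1]{Bu07}}]\label{solv}
Let $B$ be a connected solvable group of finite Morley rank, with Fitting subgroup $F(B)$. Then $B'\le F^\circ(B)$, and the Sylow $2$-subgroups of $B$ are connected. If $S\le B$ is a $2$-torus, then $S\cap F(B)$ is central in $B$.
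\end{fact}

In particular, in a connected nilpotent group of $2^\perp$ type the 2-elements form a central 2-torus.

\begin{fact}[{\cite[Ex.~14, p.~73]{BN}}]\label{coprime}
Let $U$ be a connected group of finite Morley rank without involutions, and let $j$ be a definable automorphism of order two. Every definable subgroup of $U$ is uniquely $2$-divisible. Each element of $U$ is uniquely the product of an element fixed by $j$ and an element inverted by $j$. Hence $C_U(j)$ is connected, and if it is trivial then $U$ is abelian and inverted by $j$.
\end{fact}

Our last fact is the even and mixed type theorem, applied to the subgroup generated by the connected definable 2-subgroups of bounded exponent.

\begin{fact}[\cite{ABC}]\label{even}
Let $G$ be a connected group of finite Morley rank which is not of $2^\perp$ type and has no nontrivial abelian normal subgroup. Then $G=M\times C_G(M)$, where $M$ is a definable simple algebraic group over an algebraically closed field of characteristic two.
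\end{fact}

\section{Nilpotent normal subgroups}\label{sec:fitting}

In this section, $G$ is a doubly transitive group of finite Morley rank on an infinite set $X$, and $U$ is a nontrivial definable nilpotent normal subgroup of a point stabilizer.

\begin{notation}
For $x\in X$, we write $U_x$ for the conjugate of $U$ which is normal in $G_x$, so that $U_x^g=U_{xg}$. For $y\ne x$, we set $U_{x,y}=U_x\cap G_y$. We call $U$ \emph{semiregular} if $U_{x,y}=1$.
\end{notation}

The groups $U_{x,y}$ are all conjugate, and so are the groups $U_x\cap U_y$. Since $G_x$ is transitive on $X\setminus\{x\}$, the group $U_x$ fixes no point other than $x$. A \emph{linear space} is a set with a family of subsets, called lines, such that any two points lie on exactly one line.

For abelian groups, the analog of Jaligot's lemma is elementary.

\begin{lemma}\label{TI}
If $U$ is abelian, then $U_x\cap U_y=1$ for $x\ne y$.
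\end{lemma}

\begin{proof}
For $p\ne q$, let $m(p,q)=\{z: U_p\cap U_q\le U_z\}$. If $z,z'$ are distinct points of $m(p,q)$, then $U_p\cap U_q=U_z\cap U_{z'}$ by Fact \ref{pigeon}. So the sets $m(p,q)$ are the lines of a linear space. As $U_p$ centralizes $U_p\cap U_q$, it stabilizes each line through $p$.

The group $U_x\cap U_y$ fixes every point of $m(x,y)$. If $p\notin m(x,y)$, this group stabilizes the distinct lines $m(x,p)$ and $m(y,p)$, so it fixes $p$ too. Hence it is trivial.
\end{proof}

The next lemma is our version of the Bender argument. It shows that the normalizer of one primary piece of $U_{x,y}$ cannot stay inside $G_x$.

\begin{lemma}\label{bender}
Suppose that $Z(U)$ is semiregular and that $U$ is not. Let $P=U_{x,y}^*$. Then the following hold.
\begin{enumerate}
\item Every element of $G_x$ which carries $y$ into $\Fix(P)$ normalizes $P$.
\item $N_G(P)$ is doubly transitive on $\Fix(P)$.
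\item $P\le U_z$ for every $z\in\Fix(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in G_x$ with $z=yg\in\Fix(P)$. Then $P\le U_{x,z}$, so $P=U_{x,z}^*=P^g$. This proves the first claim, and shows that $N_{G_x}(P)$ is transitive on $\Fix(P)\setminus\{x\}$.

The group $U_{x,y}$ acts on $U_y$, and is conjugate to a subgroup of it. By Lemma \ref{fixedpoint}, $P$ centralizes some nontrivial $c\in Z(U_y)$. As $Z(U)$ is semiregular, $c$ moves $x$. The second claim follows. The third follows from the second, because $P\le U_x$.
\end{proof}

\begin{corollary}\label{reduction}
If $U_x\cap U_y=1$ and $U$ is not semiregular, then $Z(U)$ is not semiregular.
\end{corollary}

\begin{proof}
Otherwise $1\ne P\le U_x\cap U_y$, by Lemma \ref{bender}(3).
\end{proof}

\section{Abelian normal subgroups}\label{sec:abelian}

We now construct the projective space. The following is in force throughout this section.

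\begin{hypothesis}\label{hyp}
$G$ is a doubly transitive group of finite Morley rank on an infinite set $X$, and $A$ is a definable abelian normal subgroup of a point stabilizer which is not semiregular.
\end{hypothesis}

We write $A_x$ and $A_{x,y}$ as in \S\ref{sec:fitting}. Thus $1<A_{x,y}<A_x$.

\subsection{The example}\label{sec:example}

Let $E$ be a vector space of dimension at least three over a field $K$. For a nonzero vector $e$ and a linear form $\varphi$ with $\varphi(e)=0$, let $t(e,\varphi)$ be the map $u\mapsto u+\varphi(u)e$. It induces an \emph{elation} of $\PP(E)$ with center $x=Ke$. The elations with center $x$ form an abelian normal subgroup $A_x$ of the stabilizer of $x$ in $\PGL(E)$.

Let $y=Kv$ be a second point. Then $A_{x,y}$ consists of the $t(e,\varphi)$ with $\varphi(v)=0$, and its fixed points form the line $xy$. If $\psi(e)=\psi(v)=0$, then
\begin{equation}\label{comm}
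[\,t(v,\psi),\,t(e,\varphi)\,]=t(e,\varphi(v)\psi).
\end{equation}
So an element of $A_x$ which moves $y$ induces, by commutation, an isomorphism from $A_{y,x}$ to $A_{x,y}$. Our first task is to recover this isomorphism from Hypothesis \ref{hyp}.

\subsection{Commutators}

\begin{lemma}\label{centralizers}
If $1\ne a\in A_{x,y}$, then $C_{A_y}(a)=A_{y,x}$.
\end{lemma}

\begin{proof}
We have $[A_{x,y},A_{y,x}]\le A_x\cap A_y=1$ by Lemma \ref{TI}. Conversely, if $g$ centralizes $a$, then $a\in A_x\cap A_{xg}$, so $g$ fixes $x$.
\end{proof}

Here is the second application of the fixed point lemma. It produces an element of $A_x$ fixing two prescribed points, and one such element controls the whole action.

\begin{lemma}\label{quadratic}
Let $b\in A_y\setminus A_{y,x}$. Then $a\mapsto[b,a]$ is an isomorphism from $A_{x,y}$ onto $A_{y,x}$.
\end{lemma}

\begin{proof}
Let $M=A_{y,x}$ and $z=xb\neq x$. Since $M$ commutes with $b$, it fixes $z$. So $M$ normalizes its conjugate $A_{x,z}$. By Lemma \ref{fixedpoint}, a nontrivial element of $M$ centralizes a nontrivial element $a_0\in A_{x,z}$. By Lemma \ref{centralizers}, $a_0\in A_{x,y}$.

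Thus $a_0$ fixes $x$, $y$, and $xb$. So $b$ and $b^{a_0}$ are elements of $A_y$ which both send $x$ to $xb$. Hence $[b,a_0]\in M$.

We write $A_y$ additively, as a module for the abelian group $A_{x,y}$. This group centralizes $M$. So, for any $a\in A_{x,y}$,
\[ b(a-1)(a_0-1)=b(a_0-1)(a-1)=0. \]
Therefore $b(a-1)\in C_{A_y}(a_0)=M$. Since $A_{x,y}$ centralizes $M$, the map $a\mapsto b(a-1)$ is a homomorphism into $M$. It is injective by Lemma \ref{centralizers}, and surjective by Fact \ref{pigeon}.
\end{proof}

\subsection{Lines}

\begin{lemma}\label{symmetric}
$\Fix(A_{x,y})=\Fix(A_{y,x})$.
\end{lemma}

\begin{proof}
Let $z\ne x$ be fixed by $A_{y,x}$. Then $A_{y,x}$ normalizes $A_{x,z}$. If $A_{x,z}\neq A_{x,y}$, then neither group contains the other, and we may take $a\in A_{x,z}\setminus A_{x,y}$. By Lemma \ref{quadratic}, $A_{x,y}=[a,A_{y,x}]\le A_{x,z}$, a contradiction. So $A_{x,y}=A_{x,z}$ fixes $z$. The reverse inclusion follows by symmetry.
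\end{proof}

We call $\Fix(A_{x,y})$ the \emph{line} $xy$.

\begin{lemma}\label{lines}
The lines make $X$ a definable linear space, and $X$ is not a line. Let $\ell$ be a line and $x\in\ell$. Then the following hold.
\begin{enumerate}
\item The group $A_{x,y}$ is the same for all $y\in\ell\setminus\{x\}$. We denote it by $A_{x,\ell}$.
\item $A_x$ stabilizes $\ell$, and $A_x/A_{x,\ell}$ is semiregular on $\ell\setminus\{x\}$.
\item The groups $A_{y,\ell}$, for $y\in \ell$, commute with one another.
\item $\ell$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\ne x$ lies on $xy$, then $A_{x,y}\le A_{x,z}$. So these groups are equal, and $xy=xz$. Together with Lemma \ref{symmetric}, this shows that a line is determined by any two of its points, and proves (1). Since $A_{x,y}\neq1$, the set $X$ is not a line. The group $A_x$ centralizes $A_{x,\ell}$, so (2) follows from (1). Lemma \ref{centralizers} gives (3).

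By the descending chain condition, some finite intersection of groups $A_{x,y}$ is trivial. If the lines were finite, then $A_x$ would be finite by (2). There would then be only finitely many groups $A_{x,y}$, and so only finitely many lines through $x$. But $X$ is infinite.
\end{proof}

\subsection{Planes}

So far, the orbits of $A_x$ might be small pieces of the lines through $x$. To exclude this we work in a triangle.

\begin{lemma}\label{triangle}
Let $x,y,z$ be noncollinear, and let $C=A_{x,y}\cap A_{x,z}$. Suppose that $\mu\in A_{y,x}$ moves $z$. Then $a\mapsto[\mu,a]$ induces an isomorphism from $A_{x,z}/C$ onto $A_{x,y}/C$.
\end{lemma}

\begin{proof}
By Lemmas \ref{centralizers} and \ref{quadratic}, $a\mapsto[\mu,a]$ maps $A_x$ into $A_{x,y}$ and is trivial on $A_{x,y}$. It is a homomorphism because $A_x$ is abelian.

Let $a\in A_{x,z}\setminus C$. Then $ya$ is a point of $\ell=xy$ other than $y$, and $\mu^a\in A_{ya,\ell}$ commutes with $\mu$. If $[\mu,a]$ fixed $z$, we would have $z\mu^a=z\mu$. This point is different from $z$, and lies on the line joining $z$ to $y$ and on the line joining $z$ to $ya$. As these lines are distinct, this is impossible. So the induced map is injective.

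Exchanging $y$ and $z$, and using an element of $A_{z,x}$ which moves $y$, we obtain an injective definable homomorphism in the other direction. By Fact \ref{pigeon} both composites are surjective, so both maps are isomorphisms.
\end{proof}

\begin{notation}\label{plane_notation}
Fix a line $\ell$ and a point $z\notin\ell$. Let $W$ be the abelian group generated by the $A_{x,\ell}$ with $x\in\ell$. Let $V=W/W_z$, which acts regularly on the orbit $zW$. For $x\in\ell$, let $V_x$ be the image of $A_{x,\ell}$ in $V$.
\end{notation}

Each $V_x$ is nontrivial, and moves $z$ along the line $zx$. Hence $V_x\cap V_y=1$ for $x\ne y$. The group $A_{x,z}$ stabilizes $\ell$ and $z$, so it acts on $V$, with $V_y^a=V_{ya}$.

\begin{lemma}\label{spread}
For distinct $x,y\in\ell$, we have $V_xV_y=V_x\cup\bigcup_{a\in A_{x,z}}V_{ya}$.
\end{lemma}

\begin{proof}
Each $V_{ya}=V_y^a$ lies in $V_xV_y$, by Lemma \ref{quadratic}. Conversely, an element of $V_xV_y\setminus V_x$ has the form $\mu\nu$ with $1\ne\mu\in V_y$ and $\nu\in V_x$. By Lemma \ref{triangle}, $\nu=[\mu,a]$ for some $a\in A_{x,z}$. So $\mu\nu=\mu^a\in V_{ya}$.
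\end{proof}

\begin{proposition}\label{transitive}
For $x\in\ell$, the group $A_{x,z}$ is transitive on $\ell\setminus\{x\}$.
\end{proposition}

\begin{proof}
Choose $a\in A_{x,z}\setminus A_{x,\ell}$. The map $\omega\mapsto[\omega,a]$ is a homomorphism from $V$ to $V_x$. For $q\in\ell\setminus\{x\}$, its restriction to $V_q$ is surjective by Lemma \ref{quadratic}. This restriction is also injective, because $V_q\cap V_{qa}=1$.

Let $y$ and $p$ be distinct points of $\ell\setminus\{x\}$. Choose nontrivial $\mu\in V_y$ and $\nu\in V_p$ with $[\mu,a]=[\nu,a]$. Then $\omega=\nu\mu^{-1}$ is a nontrivial element of $V_pV_y$. By Lemma \ref{spread}, applied to $p$ and $y$, we have $\omega\in V_q$ for some $q\in\ell$. Since $[\omega,a]=1$, we must have $q=x$.

Thus $\nu\in V_xV_y\setminus V_x$. By Lemma \ref{spread} again, $\nu\in V_{ya'}$ for some $a'\in A_{x,z}$. As $\nu$ is also a nontrivial element of $V_p$, we find $p=ya'$.
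\end{proof}

\begin{theorem}\label{projective}
The linear space $X$ is a projective space of dimension at least two, all of whose planes are Moufang.
\end{theorem}

\begin{proof}
Let $\pi=\ell\cup zW$. By Lemma \ref{spread} and Proposition \ref{transitive}, $V=V_xV_y$ for any two points $x,y\in\ell$, and $V$ is the union of the groups $V_q$.

Let $z'\in zW$ and $q\in\ell$. We apply Proposition \ref{transitive} to the line $z'q$ and to a point of $\ell\setminus\{q\}$. It shows that the line $z'q$ is $\{q\}\cup z'V_q$. Any two points of $zW$ lie on such a line, because the $V_q$ cover $V$. So $\pi$ contains the line through any two of its points, and the lines in $\pi$ are $\ell$ and the lines just described. Two of the latter meet on $\ell$ if they have the same $q$. Otherwise they meet in $zW$, because $V=V_qV_{q'}$. Thus $\pi$ is a projective plane.

Since $\ell$ and $z$ were arbitrary, every triangle lies in a projective plane. So the Veblen--Young axioms hold. Finally, $V_q$ acts on $\pi$ by elations with center $q$ and axis $\ell$, and $V$ is transitive on $\pi\setminus\ell$. So each plane of $X$ is a translation plane with respect to each of its lines. This is the Moufang condition.
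\end{proof}

\section{Conclusions}\label{sec:conclusions}

It remains to introduce coordinates and to identify the group.

\begin{proposition}\label{identification}
Assume Hypothesis \ref{hyp}. Then there is a definable algebraically closed field $K$, and an integer $m\ge2$, such that $G$ is definably $\PGL_{m+1}(K)$ acting on $\PP^m(K)$. The group $A_x$ consists of all the elations with center $x$.
\end{proposition}

\begin{proof}
A Moufang plane is coordinatized by an alternative division ring $K$ \cite[Ch.~VI]{HP73}. Here $K$ is definable, and it is infinite by Lemma \ref{lines}(4). By the Bruck--Kleinfeld theorem \cite{BK51}, $K$ is associative or is an octonion algebra over its center. In the second case the center is infinite and definable, hence algebraically closed. The norm form is then isotropic, which is impossible in a division ring. So $K$ is an algebraically closed field, by Fact \ref{fields}(1).

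Thus $X=\PP(E)$ for a vector space $E$ over $K$. A subspace of projective dimension $k$ is definable and has rank $k\rk(K)$. So $E$ has finite dimension $m+1\ge3$, and the coordinatization is definable. The group $G$ acts by semilinear maps. The associated field automorphisms form a definable group, so $G\le\PGL(E)$ by Fact \ref{fields}(2).

Let $x=Ke$. An element of $A_x$ stabilizes every line through $x$, so it is induced by a map $u\mapsto u+\varphi(u)e$. If $\varphi(e)\ne0$, then on a line through $x$ this map fixes a second point without acting trivially, contrary to Lemma \ref{lines}(2). So $A_x=\{t(e,\varphi):\varphi\in\Lambda\}$, where $\Lambda$ is an additive group of linear forms vanishing at $e$.

We claim that $\Lambda$ is a $K$-subspace. Let $y=Kv\neq x$, and let $t(e,\chi)\in A_{x,y}$. By Lemma \ref{quadratic} and formula \eqref{comm}, $\chi$ is a multiple of a form $\psi$ with $t(v,\psi)\in A_{y,x}$. By Proposition \ref{transitive}, $\varphi(v)$ takes every value in $K$ as $\varphi$ ranges over $\Lambda$. So $K\psi\subseteq\Lambda$, by \eqref{comm} again. Hence the forms in $\Lambda$ which vanish at $v$ make up a subspace. For $z$ off the line $xy$, Proposition \ref{transitive} gives $A_x=A_{x,y}A_{x,z}$. So $\Lambda$ is a sum of two subspaces, as claimed.

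Since $A_x$ fixes only $x$, the common kernel of $\Lambda$ is $Ke$. So $\Lambda$ consists of all forms vanishing at $e$. Thus $G$ contains every elation, and these generate $\PSL(E)=\PGL(E)$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a doubly transitive group of finite Morley rank on an infinite set $X$, and let $U$ be a definable nilpotent normal subgroup of $G_x$. Suppose that $U$ is abelian, or that $U\cap U^g=1$ for $g\notin G_x$. Then the following are equivalent.
\begin{enumerate}
\item $U$ is not semiregular on $X\setminus\{x\}$.
\item $G$ is $\PGL_{m+1}(K)$ acting on $\PP^m(K)$, with $K$ a definable algebraically closed field and $m\ge2$, and $U$ is the group of all elations with center $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second condition implies the first, by \S\ref{sec:example}. Assume the first. By Corollary \ref{reduction}, $A=Z(U)$ satisfies Hypothesis \ref{hyp}. So Proposition \ref{identification} identifies $G$ and $A$. The elation group $A$ is its own centralizer in $G_x$, so $U=A$.
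\end{proof}

In the abelian case the definability of $U$ is no restriction, since we may pass to $d(U)$. For the Fitting subgroup we obtain the following.

\begin{corollary}
Let $G$ be a doubly transitive group of finite Morley rank on an infinite set. Suppose that $G$ is not $\PGL_{m+1}(K)$ acting on $\PP^m(K)$ with $m\ge2$. Then every abelian normal subgroup of $G_x$ is semiregular. Moreover, for $x\ne y$, we have $F(G_x)\cap G_y=1$ if and only if $F(G_x)\cap F(G_y)=1$.
\end{corollary}

We do not know whether $F(G_x)\cap F(G_y)$ can be nontrivial.

\section{Solvable point stabilizers}\label{sec:solvable}

We finish by applying Lemma \ref{bender} to the case where the point stabilizer is solvable. We fix two points $\infty$ and $0$, and write $B=G_\infty$ and $H=G_{\infty,0}$.

\begin{theorem}\label{solvable}
Let $G$ be a connected doubly transitive group of finite Morley rank on an infinite set $X$, and suppose that $B^\circ$ is solvable. Then one of the following holds.
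\begin{enumerate}
\item $G$ is $\PGL_2(K)$ acting on $\PP^1(K)$, with $K$ algebraically closed.
\item $G$ is $\AGL_1(K)$ acting on $K$, with $K$ algebraically closed.
\item $B$ is connected, the Sylow $2$-subgroups of $G$ are isomorphic to $\mathbb Z(2^\infty)$, and every involution fixes exactly one point.
\end{enumerate}
\end{theorem}

\subsection{Fixed points of 2-tori}

The first lemma does not require solvability.

\begin{lemma}\label{torusfixed}
Let $G$ be a connected doubly transitive group of finite Morley rank and $2^\perp$ type on an infinite set $X$. Let $S$ be a maximal $2$-torus. Then $S\ne1$, and $\Fix(S)$ is finite and nonempty. If $S$ fixes only one point, then $B$ is connected.
\end{lemma}

\begin{proof}
The stabilizer of the set $\{0,\infty\}$ has a quotient of order two. So $G$ has an involution, and $S\ne1$ by Fact \ref{tori}(2).

The set of pairs $(b,y)$ with $b\in B$ fixing $y\ne\infty$ has rank $\rk(X)+\rk(H)=\rk(B)$. So, in any coset of $B^\circ$ in $B$, the elements with finitely many fixed points form a generic subset. Each of these elements lies in only finitely many point stabilizers. Hence their conjugates form a set of rank $\rk(X)+\rk(B)=\rk(G)$. It follows that a generic element $a$ of $G$ has a conjugate in every coset of $B^\circ$ in $B$.

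By Fact \ref{tori}(3), we may assume that $S\le d(a)$ and $a\in C^\circ_G(S)$. Since $a$ fixes a point, so does $S$. Suppose that $\Fix(S)=\{\infty\}$. Then $a\in C_G^\circ(S)\le B^\circ$, and $a$ fixes only $\infty$. So $a^g\in B$ implies $g\in B$, and hence $a^g\in B^\circ$. Therefore $B=B^\circ$.

Finally, suppose that $\Fix(S)$ is infinite. The maximal 2-tori of a two-point stabilizer are conjugate in it, so $N_G(S)$ is doubly transitive on $\Fix(S)$. By Lemma \ref{component}, so is $C^\circ_G(S)$. The induced group is connected and has an involution, so it contains a nontrivial 2-torus. But it is a quotient of $C^\circ_G(S)/d(S)$, which contains none.
\end{proof}

\subsection{Transitive Fitting subgroups}

\begin{proposition}\label{split}
Let $G$ be a doubly transitive group of finite Morley rank and $2^\perp$ type on an infinite set $X$, with $B^\circ$ solvable. Suppose that $B$ has a definable nilpotent normal subgroup $U$, without involutions, which is transitive on $X\setminus\{\infty\}$. Then $G$ is $\PGL_2(K)$ acting on $\PP^1(K)$, with $K$ a definable algebraically closed field of characteristic not two, and $U$ is the group of translations.
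\end{proposition}

The statements about $U$ and the characteristic follow once $G$ is identified. For the rest of this subsection, $G$ is a counterexample of minimal rank. If $G^\circ$ were $\PGL_2(K)$, the stabilizer in $G$ of $0,1,\infty$ would be a definable group of automorphisms of $K$, and then $G=G^\circ$. So, by Lemma \ref{component}, we may assume that $G$ and $U$ are connected.

We may also assume that $U=F^\circ(B)$. Indeed, $F^\circ(B)=U\cdot(F^\circ(B)\cap H)$ is transitive on $X\setminus\{\infty\}$, so its center is semiregular. Its 2-elements are central, so $F^\circ(B)\cap H$ has no involutions. Hence $F^\circ(B)$ has none.

We use minimality in the following form.
\begin{itemize}
\item[$(\dagger)$] Let $\Delta$ be an infinite proper definable subset of $X$ containing $\infty$. Let $N$ be a definable subgroup which stabilizes $\Delta$ and is doubly transitive on it, with $N\cap U$ transitive on $\Delta\setminus\{\infty\}$. Then $N$ induces $\PGL_2(K)$ on $\Delta$, in characteristic not two, and $N\cap U$ induces the translations.
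\end{itemize}

\begin{lemma}\label{involution}
Let $j\in H$ be an involution. Then either $\Fix(j)=\{0,\infty\}$, or $(\dagger)$ applies to $\Delta=\Fix(j)$ and $N=C_G(j)$.
\end{lemma}

\begin{proof}
Suppose that $x,y,y'$ are distinct fixed points of $j$. Take $u\in U_x$ with $yu=y'$. Then $u^ju^{-1}\in U_{x,y}$ is inverted by $j$, and so is its unique square root $s\in U_{x,y}$. The element $su$ commutes with $j$ and sends $y$ to $y'$. So $C_{U_x}(j)$ is transitive on $\Fix(j)\setminus\{x\}$ for every $x\in\Fix(j)$. This group is connected by Fact \ref{coprime}, so $\Fix(j)$ is infinite.
\end{proof}

\begin{lemma}\label{noline}
Let $\Delta$ and $N$ be as in $(\dagger)$, with $0\in\Delta$ and $H\le N$. Then no involution has all its fixed points in $\Delta$.
\end{lemma}

\begin{proof}
Since $H\le N$ and $N$ is doubly transitive on $\Delta$, the group $N$ is the full stabilizer of $\Delta$, and the translates of $\Delta$ are the lines of a linear space. Suppose that $j$ is an involution with $\Fix(j)\subseteq\Delta$, and take $x\notin\Delta$. Then $j$ stabilizes the line $\Delta'$ through $x$ and $xj$. It acts there as an involution of $\PGL_2(K)$, so it fixes two points of $\Delta'$. These lie in $\Delta$. Hence $\Delta'=\Delta$, which contradicts $x\notin\Delta$.
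\end{proof}

\begin{lemma}\label{regular}
$U\cap H=1$.
\end{lemma}

\begin{proof}
Suppose that $Y=U\cap H$ is nontrivial. Since $U$ is transitive, $Z(U)$ is semiregular. So Lemma \ref{bender} applies to $P=Y^*$. Let $\Delta=\Fix(P)$ and $N=N_G(P)$. Then $H\le N$, and $N\cap U$ is transitive on $\Delta\setminus\{\infty\}$. The set $\Delta$ is infinite because it contains the orbit $0Z(U)$. So $(\dagger)$ applies. In particular $Y$, which lies in $N\cap U$ and fixes $0$, fixes $\Delta$ pointwise.

For $x\in\Delta$, the group $Z(U_x)$ lies in $N$ by Lemma \ref{bender}(3). It acts faithfully on $\Delta$ and is normalized by $Y$, so it is centralized by $Y$. The group $Z(U)$ induces a nontrivial $K^\times$-invariant group of translations, hence all of them. So $C_N(Y)$ induces $\PGL_2(K)$ on $\Delta$. Thus $C_H(Y)$ induces $K^\times$, and contains an involution $j$.

We claim that $\Fix(j)\subseteq\Delta$. This is clear if $\Fix(j)=\{0,\infty\}$. Otherwise $C_U(j)$ acts on $\Fix(j)$ by translations, by Lemma \ref{involution}. As $Y\le C_U(j)$ fixes $0$, it then fixes $\Fix(j)$ pointwise, and the claim follows. This contradicts Lemma \ref{noline}.
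\end{proof}

We now have a Moufang set, and the remaining case is covered by the work of Wiscons \cite{Wi14}. We include a short direct argument.

\begin{proof}[Proof of Proposition \ref{split}]
Let $g$ exchange $0$ and $\infty$. By Lemma \ref{regular}, the map $(u,h,u')\mapsto uhgu'$ is a bijection from $U\times H\times U$ to $G\setminus B$. So $H$ and $B$ are connected. By Fact \ref{solv}, $H\cong B/U$ is abelian. By Lemma \ref{torusfixed}, $B$ contains a maximal 2-torus of $G$. Since $U$ has no involutions, $H$ contains a 2-torus of the same Pr\"ufer rank, which is again maximal in $G$.

Let $i\in H$ be an involution. As $H\le C_G(i)$, Lemmas \ref{involution} and \ref{noline} give $\Fix(i)=\{0,\infty\}$. So $U$ is abelian and inverted by $i$. As $H$ acts faithfully on $U$, $i$ is its only involution. By Fact \ref{tori}, every involution of $G$ is conjugate to $i$. Thus each involution fixes exactly two points, and each pair of points is fixed by exactly one involution.

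We write $U$ additively and identify it with $X\setminus\{\infty\}$. For $a\ne0$, let $w_a$ be the involution fixing $a$ and $-a$. It commutes with $i$, so it exchanges $0$ and $\infty$. Hence the $w_a$ form a set of rank $\rk(U)$ in one coset of $H$. They all induce the same automorphism of $H$. Let $H^-$ be the subgroup of elements inverted by this automorphism. It contains the products $w_aw_b$, so $\rk(H^-)\ge\rk(U)$.

For $h\in H^-$ we have $w_{ah}=w_a^h=w_ah^2$. Squaring on $H^-$ has finite kernel. So every nonzero $a\in U$ has a generic $H^-$-orbit, and $H^-$ is transitive on $U\setminus\{0\}$. Since $H$ is abelian, it follows that $H=H^-$. By Fact \ref{fields}(3), $U=K_+$ and $H=K^\times$. The involution $w_1$ fixes $1$ and inverts $H$, so it is the map $\lambda\mapsto\lambda^{-1}$. Therefore $G=\langle B,w_1\rangle=\PGL_2(K)$, and $G$ is not a counterexample.
\end{proof}

\subsection{The classification}

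\begin{proof}[Proof of Theorem \ref{solvable}]
Suppose first that $G$ has a nontrivial abelian normal subgroup $A$, which we may take definable. Then $A$ is regular and $G=A\rtimes B$. So $B$ is connected and $G$ is solvable. By Fact \ref{solv}, $G'$ is nilpotent. Since $B$ is transitive on the nontrivial elements of $A$, the group $G'$ centralizes $A$, and so $B'=1$. Fact \ref{fields}(3) now gives case 2. From here on, we assume that $G$ has no nontrivial abelian normal subgroup.

Suppose next that $G$ is not of $2^\perp$ type, and take $M$ as in Fact \ref{even}. As $M$ is transitive, $C_G(M)\cong G/M$ is a connected quotient of $B$. So it is solvable, and hence trivial. Thus $G$ is a simple algebraic group. The subgroup $B$ is maximal and virtually solvable, so it is Zariski closed. By double transitivity $2\dim B\ge\dim G$, so $B^\circ$ is not a torus. Hence $B$ has a nontrivial unipotent radical, and is parabolic by the Borel--Tits theorem. So $B$ is a Borel subgroup with two double cosets, and case 1 holds.

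We now assume that $G$ has $2^\perp$ type. By Lemma \ref{torusfixed}, $B$ contains a maximal 2-torus $S\neq1$ of $G$.

Suppose that $S$ fixes a second point, say $0$. Since $\Fix(S)$ is finite, $C^\circ_G(S)\le H$. Let $U=F^\circ(B)$. The group $U\,d(S)$ is normal in $B^\circ$ by Fact \ref{solv}. So the Frattini argument and Fact \ref{tori}(1) give $B^\circ=U\,C^\circ_B(S)$. Hence $U$ is transitive on $X\setminus\{\infty\}$. The 2-elements of $U$ form a 2-torus which is central in $U$ and normal in $B$. This torus lies in $S$, so it fixes $0$, and is therefore trivial. Proposition \ref{split} gives case 1.

Finally, suppose that $\Fix(S)=\{\infty\}$. Then $B$ is connected by Lemma \ref{torusfixed}, and $N_G(S)\le B$. By Fact \ref{solv}, $S$ is a Sylow 2-subgroup of $B$, and hence of $G$. For $n\in N_G(S)$, the divisible group $[S,n]$ lies in $S\cap F(B)\le Z(B)$. So $[s,n]^k=[s,n^k]$ for all $s\in S$ and all $k$. Some positive power of $n$ centralizes $S$, so $[S,n]$ has finite exponent and is trivial. Thus $N_G(S)=C_G(S)$. Now if $s$ and $s^g$ both lie in $S$, then $S$ and $S^g$ are conjugate in $C_G(s^g)$, and it follows that $s^g=s$. So no 2-subgroup of $G$ contains two distinct conjugate elements.

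Let $D$ be the stabilizer of the set $\{0,\infty\}$. Every involution exchanges two points, so it has a conjugate in $D\setminus H$. If $j\in H$ were an involution, then Sylow conjugacy in $D$ would place $j$ in a 2-subgroup together with a conjugate of $j$ lying outside $H$. This is impossible, so $H$ has no involutions. Each involution lies in a conjugate of $S$, and so fixes exactly one point. The Sylow 2-subgroups of $D$ have order two, so all involutions of $G$ are conjugate. Hence $S$ has a unique involution, and case 3 holds.
\end{proof}

In a minimal connected simple group, the setting of \cite{Bu07}, the solvability hypothesis is automatic.

\begin{corollary}
Let $G$ be a minimal connected simple group of finite Morley rank with a definable doubly transitive action. Then either $G\cong\PSL_2(K)$ for an algebraically closed field $K$, or the point stabilizer is a strongly embedded Borel subgroup and the Sylow $2$-subgroups of $G$ are isomorphic to $\mathbb Z(2^\infty)$.
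\end{corollary}

\small
\begin{thebibliography}{99}

\bibitem{ABW} T.~Alt\i nel, A.~Berkman, F.~O. Wagner, Sharply 2-transitive groups of finite Morley rank, arXiv:1811.10854, version of June 2026.

\bibitem{ABC} T.~Alt\i nel, A.~Borovik, G.~Cherlin, \emph{Simple Groups of Finite Morley Rank}, Math. Surveys Monogr. 145, Amer. Math. Soc., 2008.

\bibitem{AW18} T.~Alt\i nel, J.~Wiscons, Recognizing $\PGL_3$ via generic 4-transitivity, J. Eur. Math. Soc. 20 (2018); arXiv:1505.08129.

\bibitem{BBC} A.~Borovik, J.~Burdges, G.~Cherlin, Involutions in groups of finite Morley rank of degenerate type, Selecta Math. 13 (2007) 1--22.

\bibitem{BN} A.~Borovik, A.~Nesin, \emph{Groups of Finite Morley Rank}, Oxford Logic Guides 26, Oxford Univ. Press, 1994.

\bibitem{BK51} R.~H. Bruck, E.~Kleinfeld, The structure of alternative division rings, Proc. Amer. Math. Soc. 2 (1951) 878--890.

\bibitem{Bu04} J.~Burdges, A signalizer functor theorem for groups of finite Morley rank, J. Algebra 274 (2004) 215--229.

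\bibitem{Bu06} J.~Burdges, Sylow theory for $p=0$ in solvable groups of finite Morley rank, J. Group Theory 9 (2006) 467--481.

\bibitem{Bu07} J.~Burdges, The Bender method in groups of finite Morley rank, J. Algebra 312 (2007) 33--55.

\bibitem{BC09} J.~Burdges, G.~Cherlin, Semisimple torsion in groups of finite Morley rank, J. Math. Log. 9 (2009); arXiv:0801.3953.

\bibitem{Ch05} G.~Cherlin, Good tori in groups of finite Morley rank, J. Group Theory 8 (2005) 613--622.

\bibitem{CJ04} G.~Cherlin, E.~Jaligot, Tame minimal simple groups of finite Morley rank, J. Algebra 276 (2004) 13--79.

\bibitem{CT23} T.~Clausen, K.~Tent, Mock hyperbolic reflection spaces and Frobenius groups of finite Morley rank, Model Theory 2 (2023) 137--175.

\bibitem{DMT08} T.~De Medts, K.~Tent, Special abelian Moufang sets of finite Morley rank, J. Group Theory 11 (2008) 645--655.

\bibitem{Ho77} D.~F. Holt, Doubly transitive groups with a solvable one point stabilizer, J. Algebra 44 (1977) 29--92.

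\bibitem{HP73} D.~R. Hughes, F.~C. Piper, \emph{Projective Planes}, Springer, 1973.

\bibitem{KR26} U.~Karhum\"aki, N.~Ramsey, The Borovik--Cherlin conjecture holds in ACF, arXiv:2609.02198.

\bibitem{Kn83} F.~Knop, Mehrfach transitive Operationen algebraischer Gruppen, Arch. Math. 41 (1983) 438--446.

\bibitem{ON72} M.~E. O'Nan, A characterization of $L_n(q)$ as a permutation group, Math. Z. 127 (1972) 301--314.

\bibitem{ON75} M.~E. O'Nan, Normal structure of the one-point stabilizer of a doubly-transitive permutation group I, II, Trans. Amer. Math. Soc. 214 (1975) 1--74.

\bibitem{PW00} B.~Poizat, F.~O. Wagner, Liftez les Sylows! Une suite \`a ``Sous-groupes p\'eriodiques d'un groupe stable'', J. Symbolic Logic 65 (2000) 703--704.

\bibitem{Te26} K.~Tent, From the Cherlin--Zilber Conjecture via sharply 2-transitive groups to the Burnside problem, arXiv:2606.18207.

\bibitem{Wi11} J.~Wiscons, On groups of finite Morley rank with a split BN-pair of rank 1, J. Algebra 330 (2011) 431--447.

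\bibitem{Wi14} J.~Wiscons, Moufang sets of finite Morley rank of odd type, J. Algebra 402 (2014); arXiv:1401.2017.

\end{thebibliography}

\end{document}
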